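\documentclass[]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}

\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\cbdo}{\hfill$\Box$}

\begin{document}

\title{The Erd\H{o}s $k$-edge intersection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least size of an $n$-vertex graph that shares at least
$k$ edges with each of its relabellings. Erd\H{o}s asked for this function
in 1977. The cases $k=4$ and $k=5$ were recently settled for large $n$ by
\.{Z}ak and by Fang and Hou. We prove that, for every fixed $k$,
\[
 f(n,k)=c_kn+O_k(1),
\]
where $c_k$ is a computable rational number with
$\lfloor 2c_k\rfloor=\lceil\sqrt{3k}\,\rceil$. For large $n$ we find
$f(n,k)$ exactly for all $k\leq18$ and for infinitely many further $k$.
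We also show that $f(n,k)\sim\frac{\sqrt3}{2}n\sqrt k$ whenever
$k\to\infty$ and $k=o(n)$. These results disprove a conjecture of Chung
and Graham.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we say otherwise. We write
$e(G)=|E(G)|$. A set $X\subseteq V(G)$ \emph{covers} the edges with an
endpoint in $X$, and $e_G(X)$ is their number. The join of $G$ and $H$ is
denoted by $G\vee H$. For a permutation $\sigma$ of $V(G)$ let
\[
 I_G(\sigma):=|\{uv\in E(G):\sigma(u)\sigma(v)\in E(G)\}|,
 \qquad I(G):=\min_\sigma I_G(\sigma).
\]
Erd\H{o}s~\cite{Erdos} asked to determine or estimate
\[
 f(n,k):=\min\{e(G):|V(G)|=n,\ I(G)\geq k\}.
\]
The cases $k\leq3$ go back to Erd\H{o}s and to Chung, Graham and Murty.
For the next two cases Erd\H{o}s proposed the values $2n-4$ and $2n-2$,
given by $K_{2,n-2}$ and by Mullin's wheel. Related problems were studied by
Mullin, Roy and Schellenberg~\cite{MRS} and, under the name of
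near-packings, by \.{Z}ak~\cite{zak1}.

Fang and Hou~\cite{FH} proved that $f(n,5)=2n-2$ for large $n$.
\.{Z}ak showed that $f(n,4)>2n-10n^{2/3}-7$ in~\cite{zak2}, and then that
$f(n,4)=2n-4$ for large $n$ in~\cite{zak3}. These proofs are specific to
graphs with at most $2n$ edges, and both larger fixed $k$ and growing $k$
are left open in~\cite{FH}.

We determine $f(n,k)$ up to an additive constant for every $k$. Call $F$ an
\emph{$(a,m)$-graph} if every $a$ of its vertices cover at least $m$ edges.
We shall see in Lemma~\ref{density} that the least size of an $(a,m)$-graph
of order $n$ is $\gamma(a,m)n+O(1)$, where $\gamma(a,m)$ is a rational number
obtained from finitely many explicit linear programs.

\begin{thm}\label{main}
Let $k\geq1$, $w=\lceil\sqrt{3k}\,\rceil$ and
$m_a=\lceil(k-a^2)/2\rceil$, and put
\[
 c_k:=\min_{1\leq a\leq w/2}\bigl(a+\gamma(a,m_a)\bigr).
\]
Then
\[
 f(n,k)=c_kn+O_k(1)\qquad\text{and}\qquad \frac w2\leq c_k<\frac{w+1}2 .
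\]
\end{thm}

The proof describes the extremal graphs closely enough to give exact values.
The pair $k=4,5$ turns out to belong to an infinite sequence of pairs with
$c_k=w/2$.

\begin{thm}\label{exact}
Let $k$ be fixed and let $n$ be sufficiently large. If
$k=\lfloor(w-1)^2/3\rfloor+i$, where $w\geq3$, $i\in\{1,2\}$ and
$k\notin\{4,6,9,13\}$, then
\[
 f(n,k)=\binom a2+\left\lceil\frac{w(n-a)}2\right\rceil,
 \qquad\text{where } a=\left\lfloor\frac{w+2-i}3\right\rfloor .
\]
For $k\leq18$ the values are as follows.
\[
\begin{array}{c|c||c|c||c|c}
k&f(n,k)&k&f(n,k)&k&f(n,k)\\ \hline
1&n-1&7&\lceil5(n-1)/2\rceil&13&\lceil7(n-3)/2\rceil+3\\
2,3&\lceil3(n-1)/2\rceil&8&\lceil8(n-2)/3\rceil+1&14&\lceil7(n-2)/2\rceil+1\\
4&2n-4&9&3n-9&15,16&\lceil26(n-2)/7\rceil+1\\
5&2n-2&10&3n-5&17&4n-9\\
6&\lfloor5n/2\rfloor-4&11,12&\lceil16(n-2)/5\rceil+1&18&4n-7
\end{array}
\]
\end{thm}

The cases $k\leq5$ are the known ones. (The value for $k=2,3$ is one less
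than the $\lfloor3n/2\rfloor$ quoted in \cite{FH,zak2}; for odd $n$ it is
attained by joining a vertex to a perfect matching.) Our last result lets
$k$ grow.

\begin{thm}\label{growing}
Let $n\to\infty$ and $k=k(n)\leq\binom n2$. Then
\[
 f(n,k)\sim
 \begin{cases}
 \frac{\sqrt3}{2}\,n\sqrt k,&\text{if $k\to\infty$ and $k/n\to0$},\\[2pt]
 \frac1{\sqrt2}\,n\sqrt k,&\text{if $k/n\to\infty$}.
 \end{cases}
\]
\end{thm}

The second line is elementary. It says that the usual averaging bound
\cite{Erdos,zak1} is attained, and we include it to show that the behaviour
changes when $k$ has order $n$. Theorem~\ref{growing} also corrects the
constants in the estimates of order $n\sqrt k$ quoted in~\cite{FH}.

A conjecture of Chung and Graham, as stated in \cite[Section~5]{FH}, asserts
that $f(n,\lfloor t(t-1)/4\rfloor)=tn/2+o(n)$. By Theorem~\ref{main} we have
$c_k<t/2$ whenever $3k\leq(t-1)^2$, so this fails for every $t\geq3$. The
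known small cases suggest reading $\lfloor t(t+1)/4\rfloor$ instead. That
version is true for $2\leq t\leq9$ by Theorem~\ref{exact}, and false for
every $t\geq10$ by Theorem~\ref{main}.

We do not settle whether $f(n,4)=2n-4$ for small $n$. The bounded term for
the remaining fixed $k$, and the range $k=\Theta(n)$, also remain open.

From Fang and Hou~\cite{FH} we take the strategy, also followed
in~\cite{zak3}, of matching vertices of large degree with vertices of small
degree, placing the neighbours of the latter, and finishing by list packing.
Low-degree vertices with disjoint neighbourhoods are a standard tool in this
area; see~\cite{zak2}. Our main new tool is Lemma~\ref{key}, which shows that
only the vertices common to the kernels of two large sunflowers can force
common edges.

\section{Preliminaries}

We repeatedly use the identity
\begin{equation}\label{quad}
 s^2+2s(u-2s)=\frac{u^2-(u-3s)^2}{3}\leq\frac{u^2}3 .
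\end{equation}
In Theorem~\ref{main} we have $(w-1)^2/3<k\leq w^2/3$. Since
$w^2/4\leq(w-1)^2/3+1$, every integer $1\leq a\leq w/2$ satisfies
$a^2\leq k$, and so $0\leq m_a\leq k$.

A \emph{conflict} of an injective map is an edge that is mapped to an edge.
A \emph{packing} of two graphs $G_1,G_2$ of the same order is a bijection
$V(G_1)\to V(G_2)$ without conflicts. It \emph{avoids} a set
$\Phi\subseteq V(G_1)\times V(G_2)$ if it uses no pair of $\Phi$. We regard
$\Phi$ as a bipartite graph. The following is a list form of the
Sauer--Spencer theorem~\cite{SS}.

\begin{thm}[\cite{GKMY}]\label{list}
If $G_1,G_2$ have order $n$ and
$\Delta(G_1)\Delta(G_2)+\Delta(\Phi)<n/2$, then they have a packing
avoiding $\Phi$.
\end{thm}

Let $\pi$ be an injection from $A\subseteq V(G_1)$ to $V(G_2)$. A vertex
$u\in A$ \emph{excludes} the pairs in
$(N(u)\setminus A)\times(N(\pi(u))\setminus\pi(A))$. A packing of $G_1-A$
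with $G_2-\pi(A)$ that avoids all excluded pairs extends $\pi$ without new
conflicts.

For $K=3$ the next lemma is \cite[Lemma~2.3]{FH}, proved there with the
Local Lemma. We give a greedy proof for all $K$.

\begin{lem}\label{sparse}
Let $K\geq1$ and $\varepsilon=1/(1000K^2)$, and let $n$ be large. If
$G_1,G_2$ have order $n$ and size at most $Kn$, and
$\Delta(G_1),\Delta(G_2),\Delta(\Phi)\leq\varepsilon n$, then they have a
packing avoiding $\Phi$.
\end{lem}

\prf
Call a vertex \emph{big} if its degree exceeds $n^{1/3}$, and \emph{small}
if its degree is at most $4K$. Each graph has at most $2Kn^{2/3}$ big and at
least $n/2$ small vertices. We match the big vertices of both graphs, one at
a time, with small vertices of the other graph. Write $x'$ for the partner
of $x$, and define the current \emph{load} of $v$ as the sum of $d(x')$ over
the matched neighbours $x$ of $v$. The loads in either graph sum to at most
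$4K\cdot4Kn$. Hence at most $160K^2$ of its vertices are \emph{overloaded},
that is, have load at least $n/10$.

We never choose a small vertex adjacent to an overloaded one. The load of an
overloaded vertex can then grow only through its big neighbours, by at most
$4K$ each. So all loads stay below
$n/10+\varepsilon n+8K^2n^{2/3}<n/8$.

When choosing a partner for a big vertex $x$, we lose $o(n)$ vertices that
are already matched, at most $\varepsilon n$ because of $\Phi$, and at most
$160K^2\varepsilon n$ neighbours of overloaded vertices. The number of
choices creating a conflict is at most the load of $x$. The total is less
than $n/2$, so a partner exists.

The unmatched vertices have degree at most $n^{1/3}$, and each lies in at
most $n/8$ excluded pairs. Theorem~\ref{list} completes the packing. \cbdo

\medskip
A \emph{sunflower} in $G$ with \emph{kernel} $T$ is an independent set $U$
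whose closed neighbourhoods satisfy $N[u]\cap N[u']=T$ for all distinct
$u,u'\in U$. The \emph{petal} of $u$ is $N[u]\setminus T$. By the
Erd\H{o}s--Rado theorem~\cite{ER}, applied to an independent subset, every
set of vertices of degree at most $K$ that is large enough in terms of $K$
and $M$ contains a sunflower of size $M$.

Let $S,X$ be disjoint sets of $s$ vertices, and let $\sigma$ be a permutation
with $\sigma(S)=X$ and $\sigma(X)=S$. Every conflict meeting $S\cup X$ is a
pair between $S$ and $X$, an edge of $G-S$ covered by $X$, or the preimage of
such an edge. We call these
\begin{equation}\label{cand}
 s^2+2e_{G-S}(X)
\end{equation}
pairs the \emph{candidates}.

\begin{lem}\label{key}
For every $K$ there is $M$ such that the following holds for large $n$. Let
$G$ have order $n$ and size at most $Kn$. Let $U_1,U_2$ be sunflowers,
possibly equal, each consisting of at least $M$ vertices of degree at most
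$K$. Let $T_1,T_2$ be their kernels and $S=T_1\cap T_2$. Then
\[
 I(G)\leq|S|^2+2e_{G-S}(X)
\]
for every $X\subseteq V(G)\setminus S$ with $|X|=|S|$.
\end{lem}

\prf
We have $|S|\leq K$, and the sets $U_i\setminus X$ are sunflowers with
disjoint kernels in $G-S-X$. By~\eqref{cand} it is enough to pack this graph
with itself. After adjusting the constants, we may therefore assume that
$S=\emptyset$, and we must show that $I(G)=0$.

Take $\varepsilon$ from Lemma~\ref{sparse} for $2K$. Let $L$ consist of
$T_1\cup T_2$ and the vertices of degree greater than $\varepsilon n/4$. Its
size is bounded in terms of $K$. Partition $L=L_1\cup L_2$ with
$T_i\subseteq L_i$. At most $|L|$ petals of each sunflower meet $L$, and a
petal meets at most $K+1$ petals of the other sunflower. So, if $M$ is large,
we can select $2(K+1)|L|$ vertices from each $U_i$ such that all the selected
petals are disjoint from each other and from $L$. Call them \emph{spare
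vertices of type $i$}. Spare vertices are pairwise non-adjacent, and the
neighbourhood in $L$ of one of type $i$ is $T_i$.

For $i=1,2$ and every $x\in L_i$, prescribe
\begin{align*}
 x&\mapsto x^+, & z^-&\mapsto z\quad\text{for } z\in N(x^+)\setminus L,\\
 x^-&\mapsto x, & z&\mapsto z^+\quad\text{for } z\in N(x^-)\setminus L.
\end{align*}
Here $x^+$ is a spare vertex of type $i$, the vertices $x^-,z^-,z^+$ are
spare vertices of type $3-i$, and no spare vertex is used twice. This defines
an injection $\pi$ on a set $A$ of bounded size.

We check that $\pi$ has no conflict. The neighbours of $z^-$ in $A$ are the
vertices $y\in T_{3-i}$. As $y\neq x$ and $z$ lies in the petal of $x^+$,
the pair $zy^+$ is not an edge. Symmetrically, no conflict has an image
containing some $z^+$. An edge inside $L$ is mapped to a pair of spare
vertices. The remaining edges in $A$ have the form $x^-y$ with $x\in L_i$ and
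$y\in T_{3-i}$. The image $xy^+$ is a non-edge because $y^+$ has type $3-i$.

The vertices $x$ and $x^-$ exclude nothing, since $N(x^+)\subseteq\pi(A)$ and
$N(x^-)\subseteq A$. Every other vertex of $A$ excludes only pairs between
one petal and a set of at most $\varepsilon n/4$ vertices, and these petals
are disjoint. So each vertex lies in at most $\varepsilon n/4+O(1)$ excluded
pairs. As $L\subseteq A\cap\pi(A)$, Lemma~\ref{sparse} applies to $G-A$ and
$G-\pi(A)$ and completes the packing. \cbdo

\medskip
For joins there is a matching lower bound.

\begin{pro}\label{join}
If $F$ is an $(a,m)$-graph of order $n-a$, then
$I(K_a\vee F)\geq\min\{n-1,a^2+2m\}$. Also $I(K_{a,n-a})\geq a^2$ for
large $n$.
\end{pro}

\prf
Let $T=V(K_a)$. If $\sigma(T)$ meets $T$, there are $n-1$ conflicts.
Otherwise the pairs between $T$ and $\sigma^{-1}(T)$, the edges of $F$
covered by $\sigma^{-1}(T)$, and the preimages of the edges of $F$ covered by
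$\sigma(T)$ are distinct conflicts. For $K_{a,n-a}$ the two cases give at
least $n-2a$ and $a^2$ conflicts, respectively. \cbdo

\medskip
For fixed $b\geq1$ and $g$ and every large $N$, there is a graph of order
$N$ with minimum degree $b$, girth greater than $g$ and $\lceil bN/2\rceil$
edges. For even $bN$ this is a regular graph; see~\cite{Bol} for $b\geq3$.
For odd $bN$, take such a graph of order $N-1$, delete $(b+1)/2$ edges lying
far apart, and join a new vertex to their ends.

The realization of tree frequencies in the next proof is a known technique;
compare \cite{BC,Elek}.

\begin{lem}\label{density}
For $a\geq1$ and $m\geq0$ there is a rational $\gamma=\gamma(a,m)$ such that
the least size of an $(a,m)$-graph of order $n$ is $\gamma n+O(1)$.
Moreover, if $k\geq\max\{m,1\}$, then every $(a,m)$-graph $F$ of order $n$
satisfies
\begin{equation}\label{surplus}
 e(F)\geq\gamma n+\frac1{4k}\sum_{d_F(v)\geq4k}d_F(v)-O(1).
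\end{equation}
\end{lem}

\prf
For $m=0$ take $\gamma=0$. Let $m\geq1$. Call a graph \emph{robust} if $a$
disjoint copies of it form an $(a,m)$-graph, and let $\gamma$ be the infimum
of $e(F)/|V(F)|$ over robust graphs. These have no isolated vertices, so
$\gamma\geq1/2$.

\medskip
\noindent\emph{The lower bound.}
Let $F$ be an $(a,m)$-graph of large order $n$. For $1\leq j\leq a$, let
$h(j)$ be the largest integer $h\leq m$ such that $F$ does not have $a$
disjoint $j$-sets each covering fewer than $h$ edges. If $\sum j_i=a$, then
$\sum h(j_i)\geq m$. Indeed, either some $h(j_i)$ equals $m$, or we can
greedily choose disjoint $j_i$-sets covering at most $h(j_i)$ edges each.

Taking maximal disjoint families, we find at most $a^3$ vertices which meet
every $j$-set covering fewer than $h(j)$ edges, for all $j\leq a$. Add at
most $ma^3$ edges to give these vertices degree at least $m$. Now every
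$j$-set covers at least $h(j)$ edges, so the graph is robust. Hence
$e(F)\geq\gamma n-ma^3$.

A vertex of degree $d\geq2m$ can be split into $\lfloor d/m\rfloor$ vertices
which share out its edges and have degrees between $m$ and $2m-1$. This
preserves the size, the $(a,m)$-property and robustness. Splitting all such
vertices before applying the last bound gives~\eqref{surplus}, since
$\gamma(d/m-2)\geq d/(4k)$ for $d\geq4k$.

\medskip
\noindent\emph{The infimum is attained.}
By splitting, we need only consider degrees below $2m$. The \emph{type} of a
vertex is the rooted ball of radius $a$ around a lift of it in the universal
covering tree. There are finitely many types. A \emph{piece} of a type is the
vertex set of a subtree containing the root. Call a set of types
\emph{admissible} if any list of pieces of its members, with repetitions
allowed and total size $a$, covers at least $m$ edges in total.

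A graph of girth greater than $a$ whose types lie in an admissible set is
robust, as we see by lifting the components induced by an $a$-set.
Conversely, the types of a robust graph $F$ form an admissible set. To see
this, view a piece $Y$ in the universal cover, and let $X_j$ be the set of
vertices of $F$ with at least $j$ lifts in $Y$. Then $\sum_j|X_j|=|Y|$. The
lifts of any edge form a matching, so $Y$ covers at least $\sum_je_F(X_j)$
edges. Now put the non-empty sets $X_j$ of all the pieces in different copies
of $F$.

Label each edge at the root of a type by the pair $(\alpha,\beta)$ of rooted
trees left by deleting that edge, both truncated at depth $a-1$, with
$\alpha$ on the side of the root. Let $n_\tau(\alpha,\beta)$ count the root
edges of $\tau$ with this label. The two ends of an edge of a graph give it
reversed labels, so the frequencies $p_\tau$ of the types satisfy
\begin{equation}\label{LP}
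 p_\tau\geq0,\qquad\sum_\tau p_\tau=1,\qquad
 \sum_\tau p_\tau n_\tau(\alpha,\beta)=\sum_\tau p_\tau n_\tau(\beta,\alpha)
 \quad\text{for all }\alpha,\beta.
\end{equation}
Also $e(F)/|V(F)|=\frac12\sum p_\tau d_\tau$, where $d_\tau$ is the degree of
the root. Minimize this linear function over the solutions of~\eqref{LP} with
admissible support. These are finitely many linear programs, so the minimum,
which is at most $\gamma$, is attained at a rational point $p$.

Scale the numbers $p_\tau$ to even integers, and take that many vertices of
each type, each with its labelled half-edges. By~\eqref{LP} the half-edges
can be paired so that paired labels are reverses of each other. In the
universal cover of the resulting multigraph, the two sides of every edge
agree with its label up to depth $j$, by induction on $j\leq a-1$. Thus every
vertex has its intended type. Every finite multigraph has finite covers of
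arbitrarily large girth, because free groups are residually finite. Such a
cover is a robust graph attaining the minimum, which therefore equals
$\gamma$.

Finally, take disjoint copies of this graph and $O(1)$ further vertices, each
joined to $m$ vertices of the copies. This gives an $(a,m)$-graph of any
large order $n$ and size $\gamma n+O(1)$. \cbdo

\section{Proof of Theorem \ref{main}}

In this section and the next, implied constants depend only on $k$.
Proposition~\ref{join} and Lemma~\ref{density} give
\begin{equation}\label{upper}
 f(n,k)\leq c_kn+O(1).
\end{equation}
To bound $c_k$, let $a$ be the integer nearest to $w/3$ and let
$b=w-2a\geq0$. By~\eqref{quad}, $a^2+2ab=\lfloor w^2/3\rfloor\geq k$, so
$m_a\leq ab$. Delete one edge from a $(b+1)$-regular graph of girth greater
than $a$. A connected set of $j\leq a$ vertices now induces a tree and
contains at most one end of the deleted edge, so it covers at least $jb$
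edges. Taking disjoint copies shows that $\gamma(a,m_a)<(b+1)/2$. Hence
$c_k<(w+1)/2$.

From now on $n$ is large, and $G$ is a graph of order $n$ with $I(G)\geq k$
and $e(G)=f(n,k)$. We use Lemma~\ref{key} with $K=9kw$, and we may assume
that $M\geq w$.

\begin{cl}\label{flower}
$G$ contains a sunflower $U$ of size at least $M$ whose kernel $T$ satisfies
$d(u)+|T|\leq w$ for all $u\in U$.
\end{cl}

\prf
By~\eqref{upper}, $2e(G)\leq(w+1-2\eta)n$ for some $\eta=\eta(k)>0$. Let $C$
be the set of vertices of degree greater than $D=(w+1)^2/\eta$, and let
$d(v,C)=|N(v)\cap C|$. Then $(w+1)|C|\leq\eta n$, and
\[
 \sum_{v\notin C}\bigl(w+1-d(v)-d(v,C)\bigr)
 \geq(w+1)(n-|C|)-2e(G)\geq\eta n .
\]
So $\Omega(n)$ vertices satisfy $d(v)+d(v,C)\leq w$. They contain a sunflower
of size greater than $\max\{M,D\}$, and its kernel lies in $C$. \cbdo

\medskip
Fix $U$ and $T$, and put
\[
 a:=|T|,\qquad b:=w-2a,\qquad F:=G-T.
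\]
The vertices of $U$ have degree at most $b$ in $F$, so $a\leq w/2$.
Lemma~\ref{key} with $U_1=U_2=U$ shows that $a\geq1$ and that
\begin{equation}\label{cover}
 a^2+2e_F(X)\geq k\qquad\text{for every $a$-set }X\subseteq V(F).
\end{equation}
In other words, $F$ is an $(a,m_a)$-graph. Let
$H=\{v\in V(F):d_F(v)\geq8kw\}$.

\begin{cl}\label{universal}
Every $t\in T$ has $O(1)$ non-neighbours in $V(F)\setminus H$.
\end{cl}

\prf
Otherwise these non-neighbours contain a sunflower of size $M$, and its
kernel $T'$ misses $t$. Put $S=T\cap T'$ and $s=|S|\leq a-1$. In $G-S$ the
vertices of $U$ have degree at most $w-a-s\leq w-1-2s$. Lemma~\ref{key}, with
$X\subseteq U$, and~\eqref{quad} give
\[
 I(G)\leq s^2+2s(w-1-2s)\leq(w-1)^2/3<k,
\]
a contradiction. \cbdo

\medskip
By Claim~\ref{universal} and~\eqref{surplus},
\begin{align*}
 e(G)&\geq an-a|H|+e(F)-O(1)\\
 &\geq\bigl(a+\gamma(a,m_a)\bigr)n+\frac1{8k}\sum_{v\in H}d_F(v)-O(1).
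\end{align*}
Comparison with~\eqref{upper} yields $f(n,k)=c_kn+O(1)$. It also yields
$\sum_{v\in H}d_F(v)=O(1)$. So, if $R$ is the set of vertices of $F$ with a
non-neighbour in $T$, then
\begin{equation}\label{structure}
 |R|=O(1),\qquad\Delta(F)=O(1),\qquad e(F)=(c_k-a)n+O(1).
\end{equation}
Finally, \eqref{quad} gives
\begin{equation}\label{below}
 a^2+2a(b-1)\leq(w-1)^2/3<k.
\end{equation}
By~\eqref{cover}, fewer than $a$ vertices of $F$ have degree less than $b$.
Thus $c_k\geq a+b/2=w/2$. \cbdo

\section{Proof of Theorem \ref{exact}}

Call $k$ \emph{regular} if $k=\lfloor(w-1)^2/3\rfloor+i$ with $w\geq3$ and
$i\in\{1,2\}$; this $w$ equals $\lceil\sqrt{3k}\,\rceil$. The other values
$k\leq18$ are $1,8,11,12,15,16$.

\subsection*{The constructions}

All of them rest on Proposition~\ref{join}. For regular $k$ let
$a=\lfloor(w+2-i)/3\rfloor$ and $b=w-2a\geq1$. Join $K_a$ to a graph of order
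$n-a$, minimum degree $b$, girth greater than $a$ and size
$\lceil b(n-a)/2\rceil$. Any $a$ vertices of the latter cover at least
$a(b-1)+1$ edges. As $|w-1-3a|\leq3-i$, identity~\eqref{quad} gives
$a^2+2a(b-1)+2\geq k$. In particular, $c_k=w/2$ for regular $k$.

For $k=a^2\in\{1,4,9\}$ take $K_{a,n-a}$. For $k=6$ join $K_2$ to a graph with
exactly one isolated vertex and $\lceil(n-3)/2\rceil$ edges. For $k=13$ join
$K_3$ to a graph with no isolated vertex and $\lceil(n-3)/2\rceil$ edges.

For $k\in\{8,11,12,15,16\}$ put $b=w-4$, so that $m_2=2b$. Let $N=n-2$ and
\begin{equation}\label{bireg}
 q=\left\lceil\frac{b(b+1)}{2b+1}N\right\rceil,\qquad p=2q-bN,\qquad
 j=(2b+1)q-b(b+1)N.
\end{equation}
Then $0\leq j\leq2b$ and $b(N-p)=(b+1)p-2j$. Arrange $p$ vertices cyclically,
and join each of $N-p$ further vertices in turn to the next $b$ of them. Of
the $p$ vertices, $2j$ receive only $b$ edges; add a perfect matching on
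these. The result has $q$ edges and degrees $b$ and $b+1$, and its vertices
of degree $b$ are independent. So it is a $(2,2b)$-graph, and we join it to
$K_2$.

\subsection*{The lower bounds}

We return to $G,T,F,R,a,b$ from Section~3, and put $N=n-a$ and $d=d_F$. Let
$r(v)$ be the number of non-neighbours of $v\in V(F)$ in $T$, and let
$r(Y)=\sum_{v\in Y}r(v)$.

Let $\pi$ be an injection on a set $A$ of bounded size with
$T\subseteq A\cap\pi(A)$. By~\eqref{structure}, the vertices of
$A\setminus(T\cup\pi^{-1}(T))$ exclude $O(1)$ pairs. So Theorem~\ref{list}
extends $\pi$ to a permutation each of whose conflicts lies in $A$ or meets
$T\cup\pi^{-1}(T)$. In particular, if $\pi$ interchanges $T$ with a set
$X\subseteq V(F)$ and has no conflict in $A\setminus(T\cup X)$, then every
conflict of the extension is one of the $a^2+2e_F(X)$ candidates. A candidate
\emph{fails} if it or its image is a non-edge. We write such maps in cycle
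notation, with $(v)$ for a prescribed fixed point.

Call an $a$-set $X\subseteq V(F)$ \emph{tight} if $e_F(X)=m_a$. It then gives
at most $k+1$ candidates.

\begin{cl}\label{rigid}
Let $X$ be tight. If $X$ spans an edge, then $T$ is a clique. If
$yz\in E(F)$ with $y\in X$ and $z\notin X$, then $R\subseteq X\cup N_F[z]$.
\end{cl}

\prf
If $yy'$ is an edge in $X$ and $tt'$ is a non-edge in $T$, use
$(t\ y)(t'\ y')$. If $tv$ is a non-edge with $t\in T$ and
$v\in V(F)\setminus(X\cup N_F[z])$, use $(t\ y)(v\ z)$. In both cases
interchange the rest of $T$ with the rest of $X$. Two candidates fail, and so
$I(G)\leq k-1$. \cbdo

\medskip
If $b=0$, then \eqref{cover} with $X\subseteq U$ gives
$a^2\geq k>(2a-1)^2/3$, so $a\leq3$ and $k=a^2$. This includes $k=1$ and is
treated in Case~5. If $k$ is regular, then $e(F)=bN/2+O(1)$. Since fewer than
$a$ degrees are below $b$, all but $O(1)$ vertices of $F$ then have degree
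exactly $b$.

\medskip
\noindent\emph{Case 1. $k$ is regular and $b\geq2$.}
For $1\leq j\leq a$ there are $j$-sets, far from any given bounded set, which
consist of vertices of degree $b$ and span at least $j-1$ edges. Indeed, grow
a connected set, and start afresh whenever a component is exhausted; an
exhausted component has at least as many edges as vertices. Such a set covers
at most $j(b-1)+1$ edges.

Take $j=a$. By~\eqref{cover} and~\eqref{below}, $m_a=a(b-1)+1$, and the set is
tight and spans exactly $a-1$ edges. Thus $ab-2(a-1)>0$ edges leave it.
Choosing it far from $R$, we conclude from Claim~\ref{rigid} that
$G=K_a\vee F$. Moreover, $k\leq a^2+2a(b-1)+2$ and~\eqref{quad} give
$(w-1-3a)^2\leq7-3i$. Hence $a\leq(w+2-i)/3$.

Delete vertices of current degree at most $b-1$ from $F$ for as long as
possible, and let $Y$ be the deleted set. Then $|Y|<a$, since any $a$ vertices
cover more than $a(b-1)$ edges. Completing $Y$ to an $a$-set by a set as
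above shows that $e_F(Y)\geq(b-1)|Y|$. So
$e(F)\geq(b-1)|Y|+b(N-|Y|)/2\geq bN/2$, and
\begin{equation}\label{regbound}
 e(G)\geq\binom a2+\left\lceil\frac{w(n-a)}2\right\rceil .
\end{equation}
The right-hand side is non-increasing for integers $a\leq w/2$, so it is at
least the value stated in the theorem, also when $k\in\{4,6,9,13\}$.

\medskip
\noindent\emph{Case 2. $k$ is regular, $b=1$ and $k\neq6$.}
All but $O(1)$ components of $F$ are single edges. Hence
$4a^2/3<k\leq a^2+2\lceil a/2\rceil$. Apart from $a=2$, $k=6$, this leaves
$a=1$, $k\in\{2,3\}$ and $a=3$, $k=13$. One end of a single-edge component is
a tight set if $a=1$. If $a=3$, it forms a tight set together with a second
such component. So $G=K_a\vee F$ by Claim~\ref{rigid}. Replacing that end by
an isolated vertex would contradict~\eqref{cover}. Thus $\delta(F)\geq1$,
and~\eqref{regbound} holds, as required.

\medskip
\noindent\emph{Case 3. $k\in\{8,11,12,15,16\}$.}
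The inequality $a^2+2ab\geq k$ forces $a=2$, unless $k=15$ and $a=3$. In the
latter case $F$ is a $(3,3)$-graph, so it has $O(1)$ tree components of order
at most three. Then $e(G)\geq15n/4-O(1)$, which exceeds our upper bound
$26n/7+O(1)$.

So $F$ is a $(2,2b)$-graph with at least two vertices of degree at most $b$.
It follows that $\delta(F)=b$ and that the vertices of degree $b$ are
independent. Therefore
\[
 N=\sum_{uv\in E(F)}\Bigl(\frac1{d(u)}+\frac1{d(v)}\Bigr)
 \leq\Bigl(\frac1b+\frac1{b+1}\Bigr)e(F),
\]
and $e(F)\geq q$, with $q$ as in~\eqref{bireg}. By~\eqref{structure} and the
construction, $e(F)\leq q+O(1)$. So all but $O(1)$ edges have ends of degrees
$b$ and $b+1$. The ends of such an edge form a tight set with an edge leaving
it. Claim~\ref{rigid} gives $G=K_2\vee F$, and $e(G)\geq1+2N+q$.

\medskip
\noindent\emph{Case 4. $k=6$, $a=2$ and $b=1$.}
Let $T=\{t,t'\}$, and let $xx'$ and $yy'$ be single-edge components of $F$
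disjoint from $R$. The set $\{x,x'\}$ is tight, so $tt'\in E(G)$ and
\[
 2e(G)=5n-8+\Sigma,\qquad
 \Sigma:=\sum_{v\in V(F)}\bigl(d(v)-1-2r(v)\bigr).
\]
We need $\Sigma\geq-1$. Suppose that $\Sigma\leq-2$. By~\eqref{cover}, $F$ has
at most one isolated vertex. So there is $v\in R$, say with $tv\notin E(G)$.

If $v$ is isolated, then one of the six candidates of $(t\ x)(t'\ v)$ fails.
If another vertex $u$ is isolated, then the tight set $\{u,x\}$ contradicts
Claim~\ref{rigid}. Hence $\delta(F)\geq1$. If $t'v'\notin E(G)$ for some
$v'\in R\setminus\{v\}$, then four of the eight candidates of
$(t\ x)(t'\ y)(v\ x')(v'\ y')$ fail. As this applies to every choice of $v$,
either $R=\{v\}$, or $|R|\geq2$ and $t'$ is adjacent to all other vertices.

Suppose that $R=\{v\}$, and let $u\in N_F(v)$. The map $(t\ u)(t'\ v)$ gives
$6\leq3-r(v)+2(d(v)+d(u)-1)$, whence $d(v)+d(u)-2\geq r(v)$. Since
$\Sigma\leq-2$, we get $r(v)=2$, and all vertices other than $u,v$ have
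degree one. If $d(v)=1$, then three of the eight candidates of
$(t\ x)(t'\ v)$ fail. Otherwise $v$ has two neighbours $u,u'$, and both have
degree one, because $u$ was arbitrary. Then four of the eight candidates of
$(t\ u)(t'\ u')(v)$ fail. Both outcomes contradict $I(G)\geq6$.

So $|R|\geq2$ and $t'$ is adjacent to all other vertices. If $v,v'\in R$ are
distinct and $d(v)=1$, then four of the eight candidates of
$(t\ x)(t'\ v)(v'\ x')$ fail. Thus all degrees in $R$ are at least two, and
$\Sigma\leq-2$ gives two vertices $p,p'\in R$ of degree two. Let
$N_F(p)=\{z_1,z_2\}$. If there is $u\in R\setminus N_F[p]$, prescribe
\[
 (t'\ y),\qquad x\mapsto t\mapsto p\mapsto z_1,\qquad
 x'\mapsto u\mapsto z_2 .
\]
At most five conflicts meet $\{t',y\}$, since $d_G(y)=3$. There are no others:
$t$ is adjacent to neither preimage of $z_1,z_2$, the edges $xt$ and $xx'$ go
to non-edges, and $\{x',p,u\}$ is independent. Hence $R\subseteq N_F[p]$, and
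likewise $R\subseteq N_F[p']$.

If $R=\{p,p',z\}$, then five of the ten candidates of $(t\ p')(t'\ p)(z)$
fail, namely $tp$, $tp'$, $t'p'$, $p'z$ and $tz$. If $R=\{p,p'\}$, then the
second neighbour $z$ of $p$ has degree one, as $\Sigma\leq-2$. Now three of
the eight candidates of $(t\ p)(t'\ z)(p')$ fail, namely $tp$, $pp'$ and
$tp'$. This contradiction proves that $e(G)\geq\lfloor5n/2\rfloor-4$.

\medskip
\noindent\emph{Case 5. $b=0$, $a\leq3$ and $k=a^2$.}
Here $c_k=a$. By~\eqref{structure}, all vertices of $F$ outside a bounded set
$Q$ are \emph{twins}, that is, have neighbourhood exactly $T$. Suppose that
$e(G)<a(n-a)$. With $\omega(v)=d(v)-2r(v)$ and $h=e(G[T])$, this means that
\begin{equation}\label{deficit}
 \sum_{v\in V(F)}\omega(v)\leq-2-2h .
\end{equation}

We prescribe the images of a few vertices of $Q$, send the rest of $Q\cup T$
to twins, and complete the permutation arbitrarily. Let $Y$ be the set of
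vertices of $Q$ sent to $T$. Every conflict meeting $T$ joins $T$ to its
preimage, so there are at most $a^2-r(Y)$ of them. Hence at least $r(Y)$
edges of $F$ are conflicts. Each of these is covered by $Y$ or has both ends
prescribed. Writing $R_t$ for the set of non-neighbours of $t\in T$ in $F$,
we obtain two rules.
\begin{enumerate}
\item[(A)] If $j$ neighbours of $v\in R$ in $F$ can be mapped injectively into
some $R_t$ without conflict, then $d(v)\geq r(v)+j$. To see this, send $v$
to $t$.
\item[(B)] Let $vz\in E(F)$. Send $v,z$ to $t,t'\in T$, and send $j$ of their
common neighbours in $F$ onto a set $J\subseteq R_t\cap R_{t'}$. Let
$\lambda=1$ if $tt'\in E(G)$, and $\lambda=0$ otherwise. At most
$d(v)+d(z)-2-2j+\lambda+e(F[J])$ edges of $F$ are conflicts, so
\[
 2j+2\leq d(v)-r(v)+r(z)+\omega(z)+\lambda+e(F[J]).
\]
\end{enumerate}
Let $P=\{v:\omega(v)<0\}$, and let $\alpha\geq1$ be the largest independence
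number of a graph $F[R_t]$. By (A) with $j=\min\{\alpha,d(v)\}$, every
$v\in P$ satisfies $r(v)+\alpha\leq d(v)<2r(v)$. Thus $\alpha\leq2$, and
$(r(v),d(v))$ is $(2,3)$, $(3,4)$ or $(3,5)$.

Suppose first that $d(v)=r(v)+1$ for some $v\in P$. Then $\alpha=1$. Any two
vertices of $P$ share a set $R_t$, so $P$ is a clique. Some $R_t$ has at least
two vertices, because $r(Q)>e(F)\geq3$. So $N_F(v)$ is a clique by (A). If
$P\neq\{v\}$, choose $z\in P\setminus\{v\}$. Otherwise choose any
$z\in N_F(v)$; then~\eqref{deficit} forces $h=0$ and $\omega(z)=0$. In both
cases $\omega(z)+\lambda\leq0$ in (B), where we take $t,t'$ non-adjacent to
$v$. With $J=\{v\}$ we get $r(z)=3$. With $J=\{v,z\}$ we then get $6\leq5$, a
contradiction.

Hence $a=3$, and every $v\in P$ has $r(v)=3$, $d(v)=5$ and $\omega(v)=-1$. In
particular, $|P|\geq2+2h$. We note a consequence of (A).
\begin{enumerate}
\item[(C)] If some $R_t$ contains three vertices that do not form a triangle,
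then the ends of every edge $vz\in E(F)$ with $v\in P$ have at least three
common neighbours in $F$.
\end{enumerate}
Indeed, otherwise $z$ and two of its non-neighbours in $N_F(v)$ span at most
one edge, and (A) gives $d(v)\geq6$.

Suppose that $p,p'\in P$ are non-adjacent. If $|P|\geq3$, choose an edge $vz$
inside $P$, which exists as $\alpha\leq2$. Otherwise let $v=p$ and
$z\in N_F(v)$; then $h=0$ and $\omega(z)=0$, so $z\in R$. In both cases $R$
has a vertex besides $p,p'$, so (C) applies, and $\omega(z)+\lambda\leq0$.
Now (B) with $J=\{p,p'\}$ gives $6\leq5$.

Thus $P$ is a clique. So $|P|\leq6$ and $h\leq2$, and $T$ contains
non-adjacent vertices $t,t'$. Take distinct $v,z\in P$. If they have two
common neighbours, then (B) with $J=\{v,z\}$ again gives $6\leq5$. Otherwise
$|P|\leq3$, and $v$ has at least three neighbours outside $N_F[z]$. By (C)
none of them lies in $R$, so each has $\omega\geq1$. This
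contradicts~\eqref{deficit}. Therefore $e(G)\geq a(n-a)$, and
Theorem~\ref{exact} is proved. \cbdo

\section{Proof of Theorem \ref{growing}}

The lower bound for $k=o(n)$ follows from the next claim, applied with
$c=(1-\delta)\sqrt{3k}/2$ for a small fixed $\delta>0$.

\begin{cl}\label{fourthirds}
Let $1\leq c=o(\sqrt n)$. Every graph $G$ of order $n$ and size at most $cn$
satisfies $I(G)\leq(4/3+o(1))c^2$.
\end{cl}

\prf
Put $D=(c\sqrt n)^{1/2}$, so that $c=o(D)$ and $D=o(\sqrt n)$. Let $C$ be the
set of vertices of degree greater than $D$, and let $Y=V(G)\setminus C$. Then
$|Y|=n-o(n)$. Choose $\sigma$ uniformly among the permutations with
$\sigma(C)\subseteq Y$, and put $X=\sigma^{-1}(C)$. By the symmetry among the
vertices of $Y$, two given vertices have two given images with probability at
most $1/(|Y|(|Y|-1))$.

Let $xn$, $yn$ and $zn$ be the numbers of edges between $C$ and $Y$, inside
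$Y$, and inside $C$. Put $s=x+z$. No vertex of $C$ is sent to $C$, so the
expected number of conflicts meeting $C\cup X$ is at most $1+o(1)$ times
\[
 x^2+4xy+4zy\leq s^2+4s(c-s)\leq\tfrac43c^2 .
\]

We now remove almost all other conflicts. For $u\in Y$ let
\[
 \ell(u)=\sum_{v\in N(u)\cap X}d(\sigma(v)),
\]
and let $B=\{u\in Y:\ell(u)>n/10\}$. Define $B'$ in the same way from
$\sigma^{-1}$. Always $\sum_u\ell(u)\leq2Dcn$, so $|B|,|B'|\leq20Dc=o(n)$.
Also $\mathbb E\,\ell(u)\leq2Dcn/|Y|=o(n)$, so $\Pr(u\in B)=o(1)$ uniformly in
$u$, and similarly for $B'$. Thus $B$ and $B'$ cover $o(cn)$ edges in
expectation.

Condition on the restriction of $\sigma$ to $C\cup X$. This determines $B$ and
$B'$, and the rest of $\sigma$ is a uniform bijection from $Y\setminus X$ to
$Y\setminus\sigma(C)$. Under this bijection or its inverse, a given edge goes
to an edge with probability $O(c/n)$. So the expected number of conflicts
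inside $Y\setminus X$ that meet $B\cup\sigma^{-1}(B')$ is $o(c^2)$.

Consequently, for some $\sigma$ the set $A=C\cup X\cup B\cup\sigma^{-1}(B')$
contains at most $(4/3+o(1))c^2$ conflicts. Keep $\sigma$ on $A$ only. The
graphs $G-A$ and $G-\sigma(A)$ have order $n-o(n)$ and maximum degree at most
$D$, and each of their vertices lies in at most $n/10+D^2$ excluded pairs.
Theorem~\ref{list} extends the map without new conflicts. \cbdo

\medskip
For the upper bound when $k\to\infty$ and $k=o(n)$, let
$a=\lceil(1+\delta)\sqrt{k/3}\,\rceil$ and choose a prime $p$ with
$a\leq p\leq2a$. Take two copies of $\{1,\ldots,a\}\times\mathbb Z_p$, and
join $(i,y)$ in the first to $(j,z)$ in the second when $y=ij+z$. This graph
is $a$-regular and $C_4$-free, and has $o(n)$ vertices. Form a graph $F$ of
order $n-a$ from disjoint copies of it and $o(n)$ further vertices, each
joined to $a$ vertices of the copies. In a $C_4$-free graph, at most $a$
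vertices span at most $a^{3/2}$ edges. So any $a$ vertices of $F$ cover at
least $a^2-a^{3/2}$ edges. By Proposition~\ref{join},
$I(K_a\vee F)\geq3a^2-2a^{3/2}\geq k$, while $e(K_a\vee F)=(3/2+o(1))an$.
Letting $\delta\to0$ proves the first assertion.

Now let $k/n\to\infty$. A uniformly random permutation has $e(G)^2/\binom n2$
conflicts on average, so $f(n,k)^2\geq k\binom n2$. If $k\leq n^{5/3}$, take
$t=\lfloor n/\sqrt{2k+n}\rfloor$ disjoint cliques of orders as equal as
possible. They have at most $n^2/(2t)\sim n\sqrt{k/2}$ edges. Two copies of
this graph divide the vertices into $t^2$ common cliques, so by convexity they
share at least $(n^2/t^2-n)/2\geq k$ edges.

If $k>n^{5/3}$, put $p=(1+\delta)\bigl(k/\binom n2\bigr)^{1/2}$. If $p\geq1$,
take $K_n$. Otherwise take the random graph $G=G(n,p)$. For each $\sigma$, the
variable $I_G(\sigma)$ has mean at least $(1+\delta)^2k$, and it changes by at
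most two when one pair is altered. By the bounded differences
inequality~\cite{McD},
\[
 \Pr(I_G(\sigma)<k)\leq\exp\bigl(-\Omega(k^2/n^2)\bigr)=o(1/n!).
\]
So with high probability $I(G)\geq k$ and $e(G)\sim(1+\delta)n\sqrt{k/2}$.
Letting $\delta\to0$ completes the proof. \cbdo

\end{document}
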